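\documentclass[10pt,reqno]{amsart}
\usepackage{amssymb,amsmath,amsthm,a4wide}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}
\newtheorem{thm}{Theorem}
\newtheorem{defn}{Definition}
\newtheorem{lemma}{Lemma}
\newtheorem{pro}{Proposition}
\newtheorem{rk}{Remark}
\numberwithin{equation}{section}
\def\R{\mathbb{R}}
\def\N{\mathbb{N}}
\def\Z{\mathbb{Z}}
\def\E{\mathbb{E}}
\def\P{\mathbb{P}}
\def\L{\Lambda}
\def\one{\mathbf{1}}
\def\eps{\varepsilon}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\ch}{ch}

\begin{document}
\title[Which gradient Gibbs measures can be pinned at infinity?]{Which gradient Gibbs measures can be pinned at infinity? A classification on trees and rough states on $\Z^d$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine all pairs of an infinite tree and a symmetric convex interaction for which every integer-valued gradient Gibbs measure (GGM) can be pinned at infinity. This happens if and only if the tree is transient and the interaction is uniformly convex on some finite scale. One height-offset variable then serves for all GGMs, and the variance of the height is bounded in terms of the effective resistance, uniformly in the boundary condition. For the interactions $\beta|j|^p$, $p\ge1$, the threshold is $p=2$. In particular, the SOS model on a regular tree has GGMs without any lift, at every temperature. Without convexity, we show that a height-periodic GGM of any period can be pinned exactly when the tree is transient.

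We then show that transience does not suffice beyond trees. For every $d\ge3$, the low-temperature discrete Gaussian model on $\Z^d$ has a GGM which is not the gradient of any Gibbs measure. The same construction gives a transient graph of bounded degree on which random graph homomorphisms with zero boundary values are delocalized.
\end{abstract}
\maketitle
\tableofcontents

\section{Introduction}
Gradient Gibbs measures (GGMs) go back to Funaki and Spohn \cite{FS97}. They are equilibrium states for the increments of a random interface, and they may exist when no Gibbs measure for the absolute heights does. A GGM is called \emph{liftable}, or smooth, if it is the law of the increments under a Gibbs measure, and \emph{rough} otherwise. Deciding between the two is the localization problem in its infinite-volume form.

Sheffield \cite{Sh05} approaches this problem through \emph{height-offset variables} (HOVs). An HOV reads off a reference height from the configuration at infinity. Subtracting its integer part, which is called pinning at infinity, turns a GGM into a Gibbs measure.

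On trees, Lammers and Toninelli \cite{LT24} proved that all GGMs of the graph homomorphism model are liftable when all degrees are at least three. Henning and K\"ulske \cite{HK24} asked whether HOVs always exist for general summable interactions. On regular trees, and under a second moment condition, they constructed HOVs for the free state and for GGMs of height period two. Their martingale argument does not extend to higher periods, and they left other graphs open. Heller and Spinka \cite{HS26} recently showed that homomorphisms and Lipschitz functions on a tree are localized exactly when the tree is transient. See also \cite{AB26} for localization on deterministic and random trees, and \cite{KS17,HK23,JKR26} for the variety of GGMs which a single interaction admits.

For real-valued heights there is a simple guiding picture. If the interaction is uniformly convex, the Brascamp--Lieb inequality \cite{BL76} bounds the variance of a height by a multiple of the effective resistance, on every graph and for every boundary condition. Hence all GGMs on a transient graph are liftable. The integer-valued Gaussian model obeys the same bound for constant boundary conditions \cite{FP78}. Together with the results above, this suggests that every GGM on a transient graph of bounded degree should have an HOV. We find out exactly when this is true for convex interactions on trees, and we show that it is false on the lattice.

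\vspace{5pt}
\paragraph{\textbf{Main results 1: Classification on trees}}
We call a convex interaction \emph{stiff} if there is a $K$ such that its slope increases by at least one over any $K$ steps. Theorem \ref{thm:tree} says that all GGMs are liftable if and only if the tree is transient and the interaction is stiff. No symmetry of the tree or of the measure is assumed.

The positive part is a Brascamp--Lieb type bound for integer heights. It extends the upper variance bounds of \cite{LT24,HS26}, up to constants, from homomorphisms and Lipschitz functions to the largest possible class of convex interactions. The negative part answers the question of \cite{HK24}: HOVs need not exist, even for the SOS model on a regular tree.

Theorem \ref{thm:periodic} drops convexity and treats height-periodic GGMs of all periods on all trees. For these measures transience alone decides.

\medskip
\paragraph{\textbf{Main results 2: Rough states in dimensions three and higher}}
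Theorem \ref{thm:lattice} constructs a rough GGM for the low-temperature discrete Gaussian model on $\Z^d$, for every $d\geq3$. So there is no Brascamp--Lieb type bound on the lattice which is uniform in the boundary condition, not even up to constants.

The mechanism is as follows. Adding a suitable integer-valued function to the heights makes the model equivalent to one with dipoles on half of the edges of a closed shell. The flat phase inside the shell then has two equally good heights, and it chooses between them as a whole. With infinitely many nested shells, the height performs a random walk on its way from infinity to the origin.

The same mechanism delocalizes graph homomorphisms with zero boundary values on a transient graph of bounded degree. A transient example with unbounded degrees was given in \cite{HS26}.

Our rough states are not constructed to be translation invariant. They do not decide Sheffield's conjecture that the ergodic states of all slopes are smooth for $d\ge3$, for which we refer to \cite[Section 10.2.2]{Sh05} and to the recent progress in \cite{AGP26}. They do show that a proof of that conjecture cannot rest on a bound valid for all boundary conditions.

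Section \ref{sec:results} contains the definitions and the three theorems. Section \ref{sec:proofs} gives the proofs, first for trees and then for the lattice. Section \ref{sec:appl} discusses the standard models. General criteria for liftability and some standard contour facts are proved in the Appendix.

\section{Definitions and main results}\label{sec:results}
\subsection{Preliminary definitions}
Let $G=(V,E)$ be an infinite, connected, locally finite graph with root $\rho$. We write $B_n$ and $W_n$ for the ball and the sphere of radius $n$ around $\rho$, and $\partial\L$ for the outer vertex boundary of $\L\subset V$.

For finite $\L\ni\rho$, let $R_\L$ be the effective resistance between $\rho$ and $\L^c$ for unit edge resistances. The graph is transient if and only if $\sup_\L R_\L<\infty$. This holds if and only if there is a non-zero flow $\theta$ from $\rho$ to infinity with $\sum_e\theta_e^2<\infty$, see \cite[Chapter 2]{LP16}.

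On a tree, $\ch(x)$ is the set of children of $x$. We orient the edges away from $\rho$ and label each edge by its endpoint $y$ farther from $\rho$.

\vspace{5pt}
\paragraph{\textbf{Transfer operators and specifications}}
Let $\Omega=\Z^V$, with heights $\sigma_x$ and increments $\eta_e=\nabla_e\sigma=\sigma_y-\sigma_x$ for $e=(x,y)$. A \emph{transfer operator} is a symmetric function $Q:\Z\to[0,\infty)$ with
\[
Q(0)>0,\qquad Q(1)>0,\qquad \sum_jj^2Q(j)<\infty .
\]
A configuration is \emph{admissible} if $Q(\eta_e)>0$ for all $e$. For finite $\L$ and admissible $\omega$, the probability measure $\gamma_\L(\cdot\mid\omega)$ lives on the configurations which agree with $\omega$ outside $\L$, with weights proportional to $\prod_{e\cap\L\ne\emptyset}Q(\eta_e)$. We measure the fluctuations at the root by
\[
v_\L(\omega):=\Var_{\gamma_\L(\cdot\mid\omega)}(\sigma_\rho),\qquad
\pi_\L(\omega):=\max_{j\in\Z}\gamma_\L(\sigma_\rho=j\mid\omega).
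\]

\vspace{5pt}
\paragraph{\textbf{Gibbs measures and gradient Gibbs measures}}
A \emph{gradient observable} is a function on $\Omega$ which is invariant under the shifts $\omega\mapsto\omega+s$, $s\in\Z$. Both $v_\L$ and $\pi_\L$ are gradient observables.

A \emph{Gibbs measure} is a probability measure $\mu$ on admissible configurations with $\mu\gamma_\L=\mu$ for all finite $\L$. A \emph{GGM} is a probability measure $\nu$ on admissible configurations modulo shifts, such that $\nu(\gamma_\L f)=\nu(f)$ for all finite $\L$ and all bounded gradient observables $f$. Equivalently, $\gamma_\L f=\nu(f\mid\mathcal T_\L^\nabla)$, where $\mathcal T^\nabla_\L$ is generated by all differences $\sigma_y-\sigma_z$ with $y,z\notin\L$.

\vspace{5pt}
\paragraph{\textbf{Liftable gradient Gibbs measures}}
A GGM is \emph{liftable} if it agrees with some Gibbs measure on gradient observables.

\begin{defn}
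A \emph{height-offset variable} for $\nu$ is a tail-measurable function $H:\Omega\to\R\cup\{\pm\infty\}$ with $H(\omega+s)=H(\omega)+s$ for all $s\in\Z$ and $\nu(|H|<\infty)=1$.
\end{defn}

Our candidate does not depend on $\nu$. It is
\begin{equation}\label{eq:Hstar}
H_*:=\limsup_{n\to\infty}H_n,\qquad H_n(\omega):=\gamma_{B_n}(\sigma_\rho\mid\omega),
\end{equation}
where $H_n(\omega):=+\infty$ if the partition function in $B_n$ vanishes.

Given a law $\nu$ of the increments, let $P_s$ be the law of the heights when $\sigma_\rho=s$. Let $\|\cdot\|_n$ denote the total variation distance restricted to the heights outside $B_n$.

\begin{pro}[Criteria for liftability]\label{pro:criteria}
Let $\nu$ be a GGM on $G$.
\begin{itemize}
\item[a)] If $\nu$ has an HOV, then $\nu$ is liftable.
\item[b)] If $\sup_n\nu(v_{B_n})<\infty$, then $H_n-\sigma_\rho$ converges $\nu$-a.s.\ and in $L^2(\nu)$, and $H_*$ is an HOV for $\nu$.
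\item[c)] If $\inf_\L\nu(\pi_\L)=0$, then $\nu$ is not liftable.
\item[d)] If $\|P_0-P_q\|_n\to0$ for some $q\ge1$, then $\nu$ is not liftable.
\end{itemize}
\end{pro}
Statement a) is pinning at infinity \cite{Sh05,LT24,HK24}, and the other statements belong to the same circle of ideas. The short proofs are in the Appendix.

\subsection{Result: Classification for convex interactions on trees}
The transfer operator is \emph{log-concave} if its support is an interval and $Q(j)^2\ge Q(j-1)Q(j+1)$ for all $j$.

\begin{defn}
Let $K\in\N$. A log-concave $Q$ is \emph{$K$-stiff} if
\begin{equation}\label{eq:stiff}
Q(j)\,Q(j+K+1)\le e^{-1}\,Q(j+1)\,Q(j+K)\qquad\text{for all }j\in\Z.
\end{equation}
It is \emph{stiff} if it is $K$-stiff for some $K$.
\end{defn}
Condition \eqref{eq:stiff} is the $(e,K)$-strong log-concavity which Heller and Spinka \cite{HS26} introduced as a tool for Lipschitz functions. Log-concave operators of finite support are stiff, and so are those coming from uniformly convex interactions.

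On a tree, the \emph{free state} is the GGM with independent increments of law $Q/\|Q\|_1$.

\begin{thm}[Pinning at infinity of all GGMs: resistance bound, existence and the two obstructions]\label{thm:tree}\mbox{}\\
Let $G$ be an infinite locally finite tree and let $Q$ be a log-concave transfer operator.
\begin{itemize}
\item[a)] \textbf{Resistance bound.} If $Q$ is $K$-stiff, then for every finite $\L\ni\rho$ and every admissible $\omega$,
\[
v_\L(\omega)\le 48\,M\,R_\L+\tfrac12(K+1)^2,\qquad M:=\sum_{j\ge1}j^2e^{-\lfloor (j-1)/K\rfloor}.
\]
\item[b)] \textbf{Existence.} If $G$ is transient and $Q$ is stiff, then $H_*$ is an HOV for every GGM.
\item[c1)] \textbf{Obstruction 1.} If $G$ is recurrent, then the free state is not liftable.
\item[c2)] \textbf{Obstruction 2.} If $Q$ is not stiff, then there is a GGM with independent increments which is not liftable.
\end{itemize}
In particular, the following four statements are equivalent: every GGM is liftable; every GGM has an HOV; $\sup_{\L,\omega}v_\L(\omega)<\infty$; $G$ is transient and $Q$ is stiff.
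\end{thm}

\begin{rk}\label{rk:inhom}
The proof of a) and b) allows a different, not necessarily symmetric, $K$-stiff transfer operator on each edge.
\end{rk}

\subsection{Result: Height-periodic GGMs of all periods, without convexity}
We recall the two-layer construction of \cite{KS17,HK23}. Let $G$ be a tree, $Q>0$ and $q\ge1$. Put $\bar Q(a):=\sum_{j\equiv a}Q(j)$ for $a\in\Z_q$. Let $\bar\mu$ be any Gibbs measure on $\Z_q^V$ for the edge weights $\bar Q(\bar\sigma_y-\bar\sigma_x)$.

Sample $\bar\sigma$ from $\bar\mu$. Then sample the increments independently, with law $Q(j)\one_{\{j\equiv a\}}/\bar Q(a)$ on an edge along which $\bar\sigma$ increases by $a$. The law $\nu^{\bar\mu}$ of the increments is a GGM, as we recall in Subsection \ref{sub:periodic}. For $q=1$ it is the free state.

\begin{thm}[Pinning at infinity of height-periodic GGMs]\label{thm:periodic}\mbox{}\\
Let $G$ be an infinite locally finite tree and let $Q$ be a positive transfer operator. For every $q\ge1$ and every $\bar\mu$ the following holds.
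\begin{itemize}
\item[a)] \textbf{Existence.} If $G$ is transient, then $H_*$ is an HOV for $\nu^{\bar\mu}$.
\item[b)] \textbf{Obstruction.} If $G$ is recurrent, then $\nu^{\bar\mu}$ is not liftable.
\end{itemize}
\end{thm}

\subsection{Result: Rough states on transient lattices}
A \emph{homomorphism} is an integer-valued function which changes by exactly $\pm1$ along each edge.

\begin{thm}[Transience does not imply pinning at infinity]\label{thm:lattice}\mbox{}\\
Let $d\ge3$.
\begin{itemize}
\item[a)] \textbf{A rough state of the discrete Gaussian model.} There is $\beta_0(d)<\infty$ such that for all $\beta\ge\beta_0(d)$ the model on $\Z^d$ with $Q(j)=e^{-\beta j^2}$ has a GGM $\nu$ with $\inf_\L\nu(\pi_\L)=0$. In particular, $\nu$ is not liftable, it has no HOV, and $\sup_{\L,\omega}v_\L(\omega)=\infty$.
\item[b)] \textbf{Delocalized homomorphisms.} There are $N\in\N$ and a bipartite graph $G$, obtained from $\Z^d$ by replacing some of the edges by $N$ parallel paths of length two, with the following property. For suitable finite sets $\L_k\uparrow V$, a uniformly chosen homomorphism $h_k$ on $\L_k\cup\partial\L_k$ with $h_k=0$ on $\partial\L_k$ satisfies
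\[
\max_j\P(h_k(\rho)=j)\to0 .
\]
\end{itemize}
\end{thm}

\begin{rk}
The graph in b) has bounded degree, is transient, and is roughly isometric to $\Z^d$. Homomorphisms on $\Z^d$ itself are localized for large $d$ \cite{Pe17}. Thus their localization is not invariant under rough isometries between graphs of bounded degree.
\end{rk}

\section{Proofs}\label{sec:proofs}
Subsections \ref{sub:series} and \ref{sub:periodic} prove the existence statements on trees, and Subsections \ref{sub:flow} and \ref{sub:forces} prove the obstructions. The last three subsections prove Theorem \ref{thm:lattice} and can be read independently.

\subsection{The difference of two copies obeys the series and parallel laws}\label{sub:series}
As in \cite{LT24,HS26}, we propagate a concavity estimate from the boundary to the root. We do this for the difference of two independent copies, conditioned on their sum. This classical duplication makes all functions even, whatever the boundary condition. It allows us to work with an estimate which is \emph{linear} in the propagated function.

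A \emph{bell} is a non-zero, summable, even function $f\ge0$ on $2\Z$ or on $2\Z+1$ which is non-increasing in $|x|$. For $x$ of the opposite parity put
\[
\delta f(x):=f(x-1)-f(x+1).
\]
This function is odd, and it is non-negative for $x\geq 0$. In all sums below, the variable runs over the parity class for which the summand is defined. We have
\begin{equation}\label{eq:layer}
f(z)=\sum_{x\ge1}\delta f(x)\one_{\{|z|<x\}},\qquad \sum_zf(z)=\sum_{x\ge1}x\,\delta f(x).
\end{equation}
For $r\ge0$ let $\mathcal B(r)$ be the class of bells with
\begin{equation}\label{eq:class}
(x-K)_+\,f(x+1)\le r\,\delta f(x)\qquad\text{for all }x\ge1.
\end{equation}
These classes increase with $r$, and $\one_{\{0\}}\in\mathcal B(0)$.

\begin{lemma}[Parallel and series laws]\label{lem:laws}\mbox{}
\begin{itemize}
\item[a)] If $f_i\in\mathcal B(r_i)$, $r_i>0$, are finitely many bells of the same parity, then $\prod_if_i\in\mathcal B(r)$ with $1/r=\sum_i1/r_i$.
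\item[b)] Let $g$ be a bell with
\begin{equation}\label{eq:g}
g(x+1)\le e^{-\lfloor x/K\rfloor}g(x-1)\qquad\text{for all }x\ge1 .
\end{equation}
If $f\in\mathcal B(r)$, then $g*f\in\mathcal B(r+12M)$.
\end{itemize}
\end{lemma}
\begin{proof}
a) Condition \eqref{eq:class} reads $f(x-1)\ge(1+(x-K)_+/r)f(x+1)$. Multiply these inequalities and use $\prod_i(1+a_i)\ge1+\sum_ia_i$ for $a_i\geq0$.

b) It suffices to show that $\tilde f:=g*f\in\mathcal B(r+8M)$ when $r\ge4M$. Fix $y\ge1$. Since $\delta f$ is odd,
\begin{equation}\label{eq:deltaconv}
\delta\tilde f(y)=\sum_{x\ge1}\delta f(x)\,w(x),\qquad w(x):=g(y-x)-g(y+x)\ge0 .
\end{equation}
So $\tilde f$ is a bell, and it remains to consider $y\ge K+1$.

We record three consequences of \eqref{eq:g}. Let $j_0\in\{0,1\}$ be the parity of $g$. For $x\ge1$ and $b\ge0$,
\begin{equation}\label{eq:gfacts}
w(x)\ge\tfrac12g(y-x),\qquad \sum_{j>b}j\,g(j)\le Mg(b),\qquad\sum_{j\ge1}j^2g(j)\le Mg(j_0).
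\end{equation}
The first holds because $g(y+x)\le e^{-1}g(y+x-2)\le e^{-1}g(|y-x|)$. The other two follow from $g(j)\le e^{-\lfloor(j-1)/K\rfloor}g(b)$ for $j\ge b+2$.

Now split
\[
(y-K)\tilde f(y+1)=\sum_x(x-K)f(x+1)g(y-x)+\sum_jj\,g(j)f(y+1-j)=:T_1+T_2 .
\]

\textbf{The term $T_1$.} The summand with $x=0$, if present, is non-positive. For $x\ge1$, the summand with index $-x$ equals
\[
-(x+K)f(x-1)g(y+x)\le-(x-K)_+f(x+1)g(y+x).
\]
Let $u(x):=\delta f(x)-(x-K)_+f(x+1)/r\ge0$ be the slack in \eqref{eq:class}. By \eqref{eq:deltaconv},
\begin{equation}\label{eq:T1}
T_1\le\sum_{x\ge1}(x-K)_+f(x+1)w(x)=r\,\delta\tilde f(y)-r\sum_{x\ge1}u(x)w(x).
\end{equation}

\textbf{The term $T_2$.} By \eqref{eq:layer} and the oddness of $j\,g(j)$,
\[
T_2=\sum_{x\ge1}\delta f(x)\sum_{y-x<j\le y+x}j\,g(j)
=\sum_{x\ge1}\delta f(x)\Big((x-y)_+\,g(x-y)+\sum_{|y-x|<j\le y+x}j\,g(j)\Big).
\]
The last inner sum is at most $2Mw(x)$ by \eqref{eq:gfacts}. Hence
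\begin{equation}\label{eq:T2}
T_2\le2M\,\delta\tilde f(y)+T_3,\qquad T_3:=\sum_{b\ge1}b\,g(b)\,\delta f(y+b).
\end{equation}

\textbf{The term $T_3$.} We claim that for $b\geq 1$,
\[
b\,\delta f(y+b)\le\frac r2\,u(y+b)+\frac{2b^2}r(y-K)f(y+b-1).
\]
For $b\le r/2$, insert the definition of $u$ and use $y-K+b\le2b(y-K)$. For $b>r/2$, use $b\le2b^2/r$ and $\delta f(y+b)\le f(y+b-1)$. This proves the claim.

Further, $f(y+b-1)\le f(y+1-j_0)$ and $g(j_0)f(y+1-j_0)\le\tilde f(y+1)$. So \eqref{eq:gfacts} gives
\begin{equation}\label{eq:T3}
T_3\le r\sum_{x\ge1}u(x)w(x)+\frac{2M}r(y-K)\tilde f(y+1).
\end{equation}

When we add \eqref{eq:T1}--\eqref{eq:T3}, the slack cancels, and we get
\[
\Big(1-\frac{2M}r\Big)(y-K)\tilde f(y+1)\le(r+2M)\,\delta\tilde f(y).
\]
Finally, $r(r+2M)/(r-2M)\le r+8M$ for $r\ge4M$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:tree} a) and b)]
By the Markov property we may assume that $\L$ is connected. Summing over the heights at vertices without descendants in $\partial\L$ produces a constant factor, so we delete these vertices.

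Let $\sigma,\sigma'$ be independent samples from $\gamma_\L(\cdot\mid\omega)$, and put $S=\sigma+\sigma'$ and $D=\sigma-\sigma'$. Given $S$, the field $D$ has the parity of $S$ and vanishes on $\partial\L$. Its weights are proportional to $\prod_yg_y(\nabla_yD)$, where
\[
g_y(x):=Q\Big(\frac{s+x}2\Big)Q\Big(\frac{s-x}2\Big),\qquad s=\nabla_yS .
\]
The function $g_y$ is even. Let $x\ge1$ with $g_y(x+1)>0$, and put $j=(s-x-1)/2$ and $\varrho(i)=Q(i+1)/Q(i)$. Then
\[
g_y(x+1)/g_y(x-1)=\varrho(j+x)/\varrho(j).
\]
The ratios $\varrho(i)$ are non-increasing, and they drop by a factor $e$ over $K$ steps. So $g_y$ is a bell which satisfies \eqref{eq:g}.

Put $f_z=\one_{\{0\}}$ for $z\in\partial\L$ and $f_x=\prod_{y\in\ch(x)}g_y*f_y$ for $x\in\L$. The conditional law of $D_\rho$ is proportional to $f_\rho$. The resistances $R_x$ from $x$ to its descendants in $\partial\L$ satisfy $1/R_x=\sum_{y\in\ch(x)}1/(R_y+1)$. By Lemma \ref{lem:laws} and induction, $f_\rho\in\mathcal B(r)$ with $r=12MR_\L$.

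Multiply \eqref{eq:class} by $x+1\le2x$, sum over $x\geq1$, and use \eqref{eq:layer}. This gives
\[
\E\big[\,|D_\rho|\,(|D_\rho|-K-1)_+\bigm|S\,\big]\le4r .
\]
Since $z^2\le2z(z-a)_++a^2$ for $z,a\ge0$, we obtain $v_\L(\omega)=\frac12\E[D_\rho^2]\le4r+\frac12(K+1)^2$. This is a). Statement b) follows from Proposition \ref{pro:criteria} b).
\end{proof}

\subsection{The fuzzy chain forgets along the current flow}\label{sub:periodic}
\begin{proof}[Proof of Theorem \ref{thm:periodic} a)]
Let $\L=B_n$. Condition on the fuzzy spins $\bar\sigma$ and on the increments outside $\L$. The factors $\bar Q$ cancel. So the increments on the edges meeting $\L$ have weights $\prod_eQ(\eta_e)$, subject only to producing the prescribed height differences modulo $q$ on $\partial\L$. Conditioning further on the integer height differences on $\partial\L$ gives $\gamma_\L$. Hence $\nu=\nu^{\bar\mu}$ is a GGM.

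Let $\mathcal G\subset\mathcal T_\L^\nabla$ be generated by the height differences modulo $q$ on $\partial\L$. The description above shows that, for the increments on edges meeting $\L$, conditioning on $\mathcal G$ is the same as conditioning on $\bar\sigma_{\partial\L}$.

Let $\theta\ge0$ be the unit current flow from $\rho$ to $\partial\L$, so that $\sum_y\theta_y^2=R_\L$. Put
\[
L:=\sum_y\theta_y\eta_y=\sum_{z\in\partial\L}\theta_z\sigma_z-\sigma_\rho .
\]
Then $\nu(v_\L)=\nu(\Var(L\mid\mathcal T^\nabla_\L))\le\nu(\Var(L\mid\mathcal G))$.

Given $\bar\sigma_{\partial\L}$, the fuzzy spins form a Markov chain indexed by the tree. Its transition probabilities from $a$ to $b$ are proportional to $\bar Q(b-a)\ell_y(b)$, for some probability vectors $\ell_y$. Each row dominates $\kappa\ell_y$, where $\kappa=\min\bar Q/\max\bar Q>0$.

Let $m^2=\max_a\sum_{j\equiv a}j^2Q(j)/\bar Q(a)$. If $z$ lies $k\ge1$ generations below $y$, the conditional mean of $\eta_z$ given $\bar\sigma_y=a$ varies with $a$ by at most $2m(1-\kappa)^{k-1}$. In each generation below $y$, the $\theta_z$ add up to at most $\theta_y$, where $\theta_\rho:=1$. So the conditional mean of the part of $L$ below $y$ varies with $\bar\sigma_y$ by at most $2m\theta_y/\kappa$.

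Now reveal first $\bar\sigma_\rho$, and then the $\eta_y$ one at a time, parents before children. The resulting martingale increments of $L$ have $L^2$-norm at most $3m\theta_y/\kappa$. Therefore
\[
\nu(v_\L)\le9m^2\kappa^{-2}(1+R_\L),
\]
and Proposition \ref{pro:criteria} b) applies.
\end{proof}

\subsection{A memory of the root height produces a flow of finite energy}\label{sub:flow}
The passage from a concave recursion to a flow in the next lemma follows an idea of Pemantle and Peres \cite{PP10}.

\begin{lemma}\label{lem:flow}
Let the increments $\eta_y$ on a tree be independent with laws $p_y$, and put
\[
c_y:=\max_j\min\{p_y(j),p_y(j+1)\},\qquad\eps_y:=\frac12\sum_j|p_y(j)-p_y(j+1)|.
\]
If $\|P_0-P_1\|_n$ does not tend to zero, then there is a non-zero flow $\theta$ from $\rho$ to infinity with $0\le\theta_y\le\eps_y$ for all $y\neq\rho$ and $\sum_yc_y\theta_y^2\le36$.
\end{lemma}
\begin{proof}
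For finite measures on a countable set let $A(p,p')=\sum\sqrt{pp'}$. This affinity is multiplicative for product measures. It is superadditive in the pair $(p,p')$, and it does not decrease under Markov kernels. For probability measures, the total variation distance lies between $1-A$ and $\sqrt{2(1-A)}$.

Fix $n$. For $x\in B_n$, let $P^x_s$ be the law of the heights at the descendants of $x$ in $W_n$ when $\sigma_x=s$. Here $x$ counts as its own descendant. Put
\[
h_x:=1-A(P_0^x,P_1^x),\qquad\tilde h_y:=1-A\Big(\sum_jp_y(j)P^y_j,\ \sum_jp_y(j)P^y_{j+1}\Big).
\]
We claim that, for $x\in B_{n-1}$ and $y\in B_n\setminus\{\rho\}$,
\begin{equation}\label{eq:hrec}
h_x\le\sum_{y\in\ch(x)}\tilde h_y,\qquad\tilde h_y\le\eps_y,\qquad\tilde h_y\le h_y-\frac{c_y}{36}h_y^2 .
\end{equation}
The first two inequalities follow from multiplicativity and from monotonicity under kernels.

For the third, drop the index $y$, and let $u,v,w$ be the square roots of the mass functions of $P_0,P_1,P_2$. Split off from $p$ the mass $c$ at each of two adjacent points. Superadditivity and shift invariance give
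\[
1-\tilde h\ge(1-2c)(1-h)+c\,A(P_0+P_1,P_1+P_2).
\]
Let $\Delta=\sum|v^2-uw|$. By Lagrange's identity and the Cauchy--Schwarz inequality,
\[
A(P_0+P_1,P_1+P_2)-2(1-h)=\sum\frac{(v^2-uw)^2}{\sqrt{(u^2+v^2)(v^2+w^2)}+uv+vw}\ge\frac{\Delta^2}4,
\]
with the convention $0/0=0$.

To bound $\Delta$ from below, note that $\|u-w\|_2^2=2\sum(v^2-uw)\le2\Delta$ and $\|v-\sqrt{uw}\|_2^2\le\Delta$. Since $\sqrt{uw}$ lies between $u$ and $w$,
\[
\sqrt{2h}=\|u-v\|_2\le(1+\sqrt2)\sqrt\Delta .
\]
So $\Delta\ge h/3$, which proves \eqref{eq:hrec}.

Define a flow from $\rho$ to $W_n$ as follows. Start with $\theta_\rho=h_\rho$, and divide $\theta_x$ among the children of $x$ in proportion to $\tilde h_y$. Where $\theta_x>0$, put $a_x=\theta_x/h_x$. By \eqref{eq:hrec} and induction, every child $y$ of $x$ with $\theta_y>0$ satisfies
\[
\theta_y\le a_x\tilde h_y,\qquad a_y\le a_x(1-c_yh_y/36)\le1 .
\]
In particular the division is always possible, and $\theta_y\le\eps_y$.

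Moreover, $c_y\theta_y\le c_yh_ya_x\le36(a_x-a_y)$. So $\sum c_y\theta_y\le36$ along every path from $\rho$ to a vertex $z\in W_n$. Summing over $z$ with weights $\theta_z$ gives $\sum_yc_y\theta_y^2\le36$.

Finally, $\sqrt{2h_\rho}\ge\|P_0-P_1\|_{n-1}$, because the increments beyond $W_n$ are independent of the heights on $W_n$. The right-hand side is non-increasing in $n$, so it is bounded away from zero. Any pointwise subsequential limit of these flows has the required properties.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:tree} c1) and Theorem \ref{thm:periodic} b)]
For the free state, $c_y$ is a positive constant. On a recurrent tree Lemma \ref{lem:flow} therefore gives $\|P_0-P_1\|_n\to0$.

For $\nu^{\bar\mu}$, condition on $\bar\sigma$ and write $\eta_y=a_y+q\eta'_y$ with $a_y\in\{0,\dots,q-1\}$. The $a_y$ are then fixed. The $\eta'_y$ are independent, and each has one of $q$ strictly positive laws. Apply Lemma \ref{lem:flow} to $\eta'$ and average over $\bar\sigma$. This gives $\|P_0-P_q\|_n\to0$.

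In both cases Proposition \ref{pro:criteria} d) concludes the proof.
\end{proof}

\subsection{Forces can switch off all but countably many rays}\label{sub:forces}
Let $Q^t$ be the probability mass function proportional to $Q(j)e^{tj}$, whenever this is summable. Suppose that real numbers $(t_x)_{x\in V}$ satisfy
\begin{equation}\label{eq:div}
t_\rho=0,\qquad t_x=\sum_{y\in\ch(x)}t_y\quad\text{for all }x\in V .
\end{equation}
Then the sum of $t_y\eta_y$ over the edges meeting a finite set $\L$ does not depend on the heights in $\L$. So independent increments with laws $Q^{t_y}$ form a GGM. States of this type appear in \cite{LT24} for monotone height functions.

\begin{proof}[Proof of Theorem \ref{thm:tree} c2)]
\textbf{Step 1: Soft edges.} Since $Q$ is not stiff, it has infinite support, so it is positive. The slopes $U'(j):=\log(Q(j)/Q(j+1))$ are non-decreasing, and $U'(-j-1)=-U'(j)$. We have $t_*:=\sup U'>0$, and $Q^t$ exists for $|t|<t_*$.

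Let $N>1/t_*$ be an integer. Condition \eqref{eq:stiff} fails for $K=2N^2+1$. By symmetry, $U'$ therefore varies by less than one on some $N^2+1$ consecutive non-negative integers. So there is $i\ge0$ with $U'(i+N)-U'(i)\le1/N$.

Put $t=U'(i)-1/N\in(-t_*,t_*)$. The smallest $l$ with $U'(l)\ge t$ is a mode of $Q^t$, and $l\le i$. For $l\le j<l+N$ we have $U'(j)-t\le2/N$. Hence $Q^t\ge e^{-2}Q^t(l)$ on $\{l,\dots,l+N\}$, and $\max Q^t\le e^2/N$.

We may thus choose numbers $\tau_k$ with $\sum_k\max Q^{\tau_k}<\infty$. For a unimodal law $p_y$ one has $\eps_y=\max p_y$.

\textbf{Step 2: The forces.} Put $t_x=0$ at the root and at all vertices with finitely many descendants, and disregard the latter from now on. Go through the other vertices $x$ generation by generation, and do the following.
\begin{itemize}
\item If $t_x\ne0$, choose one child $y$, the \emph{heir} of $x$, and put $t_y=t_x$.
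\item Group the remaining children into pairs, leaving over at most one \emph{idle} child $y$, which gets $t_y=0$.
\item Call the paired children \emph{fresh}. The two members of the $k$th pair formed in the whole procedure get $\tau_k$ and $-\tau_k$.
\end{itemize}
Then \eqref{eq:div} holds. Let $\nu$ be the corresponding GGM. By Step 1,
\[
\sum_{y\text{ fresh}}\eps_y<\infty .
\]

Consider a ray from $\rho$ with finitely many fresh vertices. After the last of these, it passes to heirs for a finite or infinite number of steps. In the finite case it then passes to idle children forever, since an idle vertex has no heir. So there are only countably many such rays. Along each of them $t_y$ is eventually constant, and so $c_y$ is bounded away from zero.

\textbf{Step 3: Conclusion.} Suppose that $\nu$ is liftable. Proposition \ref{pro:criteria} d) and Lemma \ref{lem:flow} provide a flow $\theta$. It defines a finite non-zero measure on rays, which gives mass $\theta_y\le\eps_y$ to the rays through $y$.

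By the Borel--Cantelli lemma, this measure lives on the countably many rays with finitely many fresh vertices. So one of these rays is an atom. Along it, $c_y\theta_y^2$ is bounded away from zero. This contradicts $\sum_yc_y\theta_y^2\le36$.
\end{proof}
Together with Proposition \ref{pro:criteria} a) and b), Statements a)--c2) give the equivalences at the end of Theorem \ref{thm:tree}.

\subsection{Contours and flat states on the lattice}\label{sub:contours}
From now on we work on $\Z^d$, $d\geq3$, with $\rho=0$ and $Q=e^{-\beta U}$. We treat two models in parallel:
\begin{itemize}
\item the \emph{Gaussian model}, $U(j)=j^2$;
\item the \emph{restricted model}, $U(j)=j^2$ for $|j|\le1$ and $U(j)=\infty$ otherwise.
\end{itemize}
Let $C_r=\{1-r,\dots,r\}^d$. For a box $\L$ let $\mu^0_\L=\gamma_\L(\cdot\mid0)$. The letter $C$ without an index denotes constants which depend only on $d$.

A \emph{cell} is a finite connected set $A\subset\Z^d$ with connected complement. We write $\Gamma(A)$ for its edge boundary. Every finitely supported $\sigma$ is a sum of \emph{contours} $\pm\one_A$, with $A$ a cell. To obtain them, split each of the sets $\{\sigma\ge j\}$ and $\{\sigma\le-j\}$, $j\ge1$, into components, and write each component as a cell minus its holes.

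In this decomposition there is no cancellation on any edge. So every partial sum $w$ of the contours satisfies $w\preceq\sigma$, by which we mean that $\nabla_ew$ lies between $0$ and $\nabla_e\sigma$ for all $e$.

We need Peierls estimates in the presence of a finite set $\mathcal N$ of weak edges. Let $U_e=U$ for $e\notin\mathcal N$. For $e\in\mathcal N$, with a fixed orientation, let $U_e$ be any function with values in $[0,\infty]$ such that
\begin{equation}\label{eq:weak}
U_e(0)=0,\qquad U_e(\pm(j+1))\ge U_e(\pm j)+1\quad\text{for }j\ge1 .
\end{equation}
Let $\P$ be the measure with energy $\beta\sum_eU_e(\eta_e)$ and zero boundary values outside a box. Let $\Phi$ be the sum of those contours of $\sigma$ for which $\Gamma(A)$ meets $\mathcal N$. Put
\[
a(w):=\sum_{e\notin\mathcal N}|\nabla_ew|+\sum_{e\in\mathcal N}(|\nabla_ew|-1)_+ .
\]

\begin{lemma}[Peierls estimates]\label{lem:peierls}
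For every $\eps>0$ there is $\beta(d,\eps)$ such that for $\beta\ge\beta(d,\eps)$, all $x$ and all finite edge sets $E_0$,
\[
\E|\sigma_x-\Phi_x|\le\eps,\qquad
\P\big(\nabla_e(\sigma-\Phi)\ne0\text{ for all }e\in E_0\big)\le\eps^{|E_0|},\qquad
\E\,a(\Phi)\le\eps|\mathcal N| .
\]
\end{lemma}
\begin{proof}
Fix a finitely supported $w$. On the event $\{w\preceq\sigma\}$, the injective map $\sigma\mapsto\sigma-w$ preserves the boundary values and lowers the energy by at least $\beta a(w)$. Hence
\[
\P(w\preceq\sigma)\le e^{-\beta a(w)} .
\]
We combine this with the counting bounds of Lemma \ref{lem:geometry} a).

First, the expected number of contours with $x\in A$ and $\Gamma(A)\cap\mathcal N=\emptyset$, counted with multiplicity, is at most
\[
2\sum_{A\ni x}\sum_{k\ge1}e^{-\beta k|\Gamma(A)|}\le\eps .
\]

Next, on the second event let $w$ be the sum of the contours whose boundaries avoid $\mathcal N$ and meet $E_0$. Then $a(w)=\|\nabla w\|_1\ge|E_0|$. For $E_0\neq\emptyset$, the probability is thus at most $\sum_{l\ge|E_0|}C^{2l}e^{-\beta l}\le\eps^{|E_0|}$.

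Finally, $\|\nabla\Phi\|_1\le a(\Phi)+|\mathcal N|$, so $\P(a(\Phi)=l)\le C^{l+2|\mathcal N|}e^{-\beta l}$. For large $\beta$ this gives $\E e^{\beta a(\Phi)/2}\le2C^{2|\mathcal N|}$. Jensen's inequality yields the third bound, which is trivial if $\mathcal N=\emptyset$.
\end{proof}

The next lemma provides uniform integrability in the Gaussian model. In the restricted model the increments are bounded.

\begin{lemma}\label{lem:tails}
Let $U_e(j)=j^2-G_ej$ for all $e$, with real $G_e$. If $\P(\eta_e=0)\ge\frac12$ for some edge $e$, then $\P(\eta_e=j)\le e^{-\beta|j|(|j|-1)}$ for all $j$.
\end{lemma}
\begin{proof}
We use the discrete Pr\'ekopa--Leindler inequality \cite{KL19,HKS21}. It says that if $f_1,\dots,f_4\ge0$ on $\Z^n$ satisfy
\[
f_1(x)f_2(y)\le f_3\big(\lfloor\tfrac{x+y}2\rfloor\big)f_4\big(\lceil\tfrac{x+y}2\rceil\big)\qquad\text{for all }x,y,
\]
then $\sum f_1\sum f_2\le\sum f_3\sum f_4$.

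Take $\sigma,\sigma'$ with increments $j-1$ and $j+1$ on $e$, and replace them by their two rounded midpoints. On every edge, the new increments have the same sum as the old ones and differ by at most one. So no edge gains energy. On $e$, both new increments equal $j$, and the energy drops by $2\beta$. Hence
\[
\P(\eta_e=j-1)\,\P(\eta_e=j+1)\le e^{-2\beta}\,\P(\eta_e=j)^2 .
\]
We may assume that $e$ meets the box, so that all these probabilities are positive. Since $\P(\eta_e=\pm1)\le\P(\eta_e=0)$, the claim follows by induction.
\end{proof}

Let $\eps_0=\eps_0(d)$ be the constant of Lemma \ref{lem:geometry} b). Call a Gibbs measure $\mu$ for $Q$ \emph{flat} if there is $c<\infty$ with
\[
\mu(\eta_e\ne0\text{ for all }e\in E_0)\le c\,\eps_0^{|E_0|}\qquad\text{for all finite }E_0 .
\]

\begin{lemma}[Flat states]\label{lem:flat}
Let $\beta$ be large. As the boxes $\L$ increase to $\Z^d$, the measures $\mu_\L^0$ converge locally to a tail-trivial Gibbs measure $\mu_0$. It gives positive probability to $\{\sigma=0\text{ on }\Delta\}$ for every finite $\Delta$. Every flat Gibbs measure is a mixture of the shifts $\mu_j$ of $\mu_0$ by $j\in\Z$.
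\end{lemma}
\begin{proof}
By Lemma \ref{lem:geometry} b), under a flat Gibbs measure there is almost surely exactly one $J\in\Z$ for which $\{x:\sigma_x=J\}$ has an infinite component. The variable $J$ is tail-measurable. Conditioning on a tail event of positive probability preserves both the Gibbs property and flatness.

By Lemma \ref{lem:peierls} with $\mathcal N=\emptyset$, the $\mu^0_\L$ are tight and their limit points are flat. After conditioning on $J$ and shifting, we obtain a flat Gibbs measure with $J=0$.

Let $\mu$ be any flat Gibbs measure with $J=0$. Sample $\sigma$ from $\mu$ and, independently, $\sigma'$ from $\mu^0_\L$, where $\L\supset C_n$. Lemma \ref{lem:geometry} b) applies, uniformly in $\L$, to the set of edges on which $\sigma$ or $\sigma'$ has a non-zero increment. On the infinite component which it provides, $\sigma=\sigma'=0$.

Let $D_n$ be the largest subset $D$ of $C_n$ with $\sigma=\sigma'=0$ on $\partial D$. It exists because this property is stable under unions. For every finite $\Delta$, the lemma applied to $\Delta\cup\partial\Delta$ shows that $\Delta\subset D_n$ with probability tending to one as $n\to\infty$, uniformly in $\L$.

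The event $\{D_n=D\}$ is determined by the heights outside $D$. Given this event, $\sigma$ and $\sigma'$ both have law $\gamma_D(\cdot\mid0)$ in $D$. This proves $\mu^0_\L\to\mu$ and the positivity statement.

In particular $\mu=:\mu_0$ is unique. Conditioning it on a tail event cannot change it, so it is tail-trivial. The last claim follows by conditioning on $J$.
\end{proof}

\subsection{A half-filled shell of dipoles adds a random integer to the height}\label{sub:shell}
Let $\mathcal S_r$ be the set of edges from $C_r$ to its complement, oriented outwards. The inversion $\iota x=(1,\dots,1)-x$ preserves $C_r$ and $\mathcal S_r$.

Choose $F:\mathcal S_r\to\{0,1\}$ which is a checkerboard pattern on each of the $2d$ faces and satisfies $F_{\iota e}=1-F_e$. To do so, choose it on one face from each opposite pair, and let this relation define it on the others.

To \emph{insert the shell} means to multiply the weights of configurations by the gradient observable
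\[
X=\exp\Big(2\beta\sum_{e\in\mathcal S_r}F_e\eta_e\Big)\ \text{ (Gaussian model)},\qquad
X=\prod_{e\in\mathcal S_r}e^{\beta\eta_e}\one_{\{0,1\}}(\eta_e)\ \text{ (restricted model)}.
\]
In the Gaussian model this replaces $\eta_e^2$ by $(\eta_e-F_e)^2$, up to a constant. In the restricted model it replaces the weight of a shell edge by $\one_{\{0,1\}}(\eta_e)$. Translated shells are defined in the same way.

Call a local function \emph{tame} if it is bounded by $c\exp(c\sum_{e\in E_0}|\eta_e|)$ for some constant $c$ and some finite $E_0$.

\begin{pro}[One distant shell]\label{pro:shell}
Let $\beta\geq\beta_0(d)$. There are a probability vector $(p_j)_{j\in\Z}$, not a point mass, and a sequence of translated shells with factors $X^{(n)}$, such that the following holds. Every finite set is eventually inside the shells, and for every tame $f$,
\[
\frac{\mu_0(X^{(n)}f)}{\mu_0(X^{(n)})}\longrightarrow\sum_jp_j\,\mu_j(f).
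\]
\end{pro}
\begin{proof}
Let $r\ge4$ be even and $R>r+1$. Let $\P$ be the measure $\mu^0_{C_R}$ with the shell $\mathcal S_r$ inserted.

\textbf{Step 1: Symmetry.} The involution $\sigma\mapsto-\sigma\circ\iota-\one_{C_r}$ replaces $\eta_e$ by $1-\eta_{\iota e}$ on the shell and by $-\eta_{\iota e}$ elsewhere. It preserves $\P$ in both models. Hence
\begin{equation}\label{eq:sym}
\P(\sigma_{\iota x}=j)=\P(\sigma_x=-1-j)\qquad\text{for }x\in C_r,\ j\in\Z .
\end{equation}

\textbf{Step 2: The shell consists of weak edges.} We show that $\P$ has the form required in Lemma \ref{lem:peierls}, with $|\mathcal N|\le Cr^{d-1}$ and with no edge of $\mathcal N$ inside $C_{r-1}$. In the restricted model take $\mathcal N=\mathcal S_r$.

In the Gaussian model write $2F_e\eta_e=\eta_e+\chi_e\eta_e$ with $\chi_e=2F_e-1=\pm1$. Fix a face and one of its $d-1$ tangential directions $i$. Since the side length is even, the shell edges of this face can be grouped into pairs $e,e'$ which are adjacent in direction $i$.

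In such a pair $\chi_{e'}=-\chi_e$, and $e,e'$ are opposite sides of a plaquette. If $b,b'$ are the other two sides, oriented in direction $i$, then
\[
\chi_e\eta_e+\chi_{e'}\eta_{e'}=\pm(\eta_b-\eta_{b'}).
\]
Average these representations over $i$ and sum over the faces. An edge $b$ is used by at most $d-1$ faces, each time with coefficient $\pm1/(d-1)$, and it is never a shell edge.

Thus $2\sum_eF_e\eta_e=\sum_eG_e\eta_e$, where $|G_e|\le1$ and $G$ is supported on edges touching the shell. The functions $U_e(j)=j^2-G_ej$ are non-negative on $\Z$ and satisfy \eqref{eq:weak}.

\textbf{Step 3: A good point.} Let $\eps\le\eps_0$ be small, and let $\beta\geq\beta(d,\eps)$. By Lemma \ref{lem:peierls},
\[
\E a(\Phi)\le C\eps r^{d-1},\qquad\E\|\nabla\Phi\|_1\le Cr^{d-1}.
\]
We average over the $r^d$ points $x\in C_{r/2}$.

Join $x$ to $\iota x$ by reflecting one coordinate after the other. These paths avoid $\mathcal N$, and each edge lies on at most $r$ of them. Similarly, each edge lies on at most $r$ of the half-lines from the points $x$ in the first coordinate direction. Also, each edge is within distance $\log r$ of at most $C(\log r)^d$ points. So the bounds
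\begin{equation}\label{eq:good}
\begin{gathered}
\P(\Phi_x\ne\Phi_{\iota x})\le C\eps,\qquad\E|\Phi_x|\le C,\\
\P(\nabla\Phi\not\equiv0\text{ within distance }\log r\text{ of }x)\le C(\log r)^d/r
\end{gathered}
\end{equation}
hold on average over $x$. By Markov's inequality they hold simultaneously at some point $x=x_r$, with $C$ replaced by $4C$. Along a subsequence $R\to\infty$, this point does not depend on $R$.

Fix $\eps$ so small that $(4C+2)\eps\le\frac1{10}$. Then $\P(\sigma_x\ne\sigma_{\iota x})\le\frac1{10}$ at $x=x_r$. By \eqref{eq:sym},
\[
\P(\sigma_x=j)\le\P(\sigma_x=-1-j)+\tfrac1{10}.
\]
Since $j\ne-1-j$, we conclude that
\begin{equation}\label{eq:nondeg}
\max_j\P(\sigma_{x_r}=j)\le\tfrac{11}{20}.
\end{equation}

\textbf{Step 4: The limit.} Translate by $-x_r$, and let $X^{(r)}$ be the factor of the translated shell. First let $R\to\infty$. By Lemmas \ref{lem:peierls} and \ref{lem:tails}, tame functions are uniformly integrable under the measures $\mu^0_\L$. So by Lemma \ref{lem:flat}, the translates of $\P$ converge locally to
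\[
\mu^{(r)}:=X^{(r)}\mu_0/\mu_0(X^{(r)}).
\]

Lemma \ref{lem:peierls} and \eqref{eq:good} give $\sup_r\mu^{(r)}(|\sigma_0|)<\infty$. For fixed $E_0$ they also give
\[
\limsup_{r\to\infty}\mu^{(r)}(\eta_e\ne0\text{ for all }e\in E_0)\le\eps^{|E_0|}.
\]
In particular, the tail bound of Lemma \ref{lem:tails} holds for any fixed edge once $r$ is large.

Hence a subsequence of the $\mu^{(r)}$ converges on all tame functions. The shells recede to infinity, so the limit is a flat Gibbs measure for $Q$. By Lemma \ref{lem:flat} it equals $\sum_jp_j\mu_j$ for some $p$. Since $\mu_j(\sigma_0=j)\ge1-\eps>\frac{11}{20}$, the bound \eqref{eq:nondeg} shows that $p$ is not a point mass.
\end{proof}

\subsection{Nested shells delocalize the height, and the dipoles can be removed}\label{sub:nested}
\begin{proof}[Proof of Theorem \ref{thm:lattice}]
\textbf{Step 1: Choice of the shells.} We choose shells with factors $X_1,X_2,\dots$ and boxes $\Delta_0\subset\Delta_1\subset\cdots$ alternately, starting from $\Delta_0=\{0\}$. Put
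\[
Y_k=X_1\cdots X_k,\qquad\mu^k=Y_k\mu_0/\mu_0(Y_k).
\]
Then $\mu^k$ is a Gibbs measure for the model with the first $k$ shells inserted. It is tail-trivial, because it is absolutely continuous with respect to $\mu_0$. Let $\lambda_k$ be the law of $\sigma_0$ under $\mu^k$, and let $\alpha_k=\max_j\lambda_k(j)$.

Suppose that $X_1,\dots,X_k$ and $\Delta_k$ have been chosen. The function $Y_k$ is a tame gradient observable. So for bounded local $f$, Proposition \ref{pro:shell} gives
\[
\frac{\mu_0(X^{(n)}Y_kf)}{\mu_0(X^{(n)}Y_k)}\longrightarrow\sum_jp_j\,\mu^k\big(f(\cdot+j)\big).
\]
On a countable space, pointwise convergence of laws implies convergence in total variation. We can therefore take $X_{k+1}=X^{(n)}$ with $n$ so large that:
\begin{itemize}
\item[(i)] the new shell surrounds $\Delta_k\cup\partial\Delta_k$ without touching it;
\item[(ii)] the laws of the increments in $\Delta_k\cup\partial\Delta_k$ under $\mu^{k+1}$ and $\mu^k$ are within $2^{-k}$ in total variation;
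\item[(iii)] $\lambda_{k+1}$ is within $2^{-k}$ of $p*\lambda_k$ in total variation.
\end{itemize}

Once $X_k$ is chosen, we take a box $\Delta_k\supset C_k$ which contains the first $k$ shells. We take it so large that, in the model with these shells,
\begin{equation}\label{eq:boxes}
\mu^k(\pi_{\Delta_k})\le2\alpha_k\qquad\text{and}\qquad\pi_{\Delta_k}(0)\le2\alpha_k .
\end{equation}
The first requirement can be met by tail-triviality and backward martingale convergence. Indeed, the conditional law of $\sigma_0$ given the heights outside a growing box tends to $\lambda_k$ almost surely. The second requirement concerns the zero boundary condition. It can be met because $\mu^0_\L\to\mu_0$ on tame functions.

By (i), later shells do not change $\gamma_{\Delta_k}$. So \eqref{eq:boxes} also holds for the model with all shells inserted.

By (iii), $\alpha_{k+l}\le\max_jp^{*l}(j)+2^{1-k}$. Since $p$ is not a point mass, $\max_jp^{*l}(j)\to0$ as $l\to\infty$. Hence
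\begin{equation}\label{eq:alpha}
\alpha_k\to0 .
\end{equation}

\textbf{Step 2: The Gaussian model.} Extend $F$ to an antisymmetric integer-valued function on all oriented edges, which carries the patterns of all shells and vanishes elsewhere. By (ii), the laws of the increments under $\mu^k$ converge locally in total variation. The limit $\nu^F$ is a GGM for the formal energy $\beta\sum_e(\eta_e-F_e)^2$. By (ii), \eqref{eq:boxes} and \eqref{eq:alpha},
\[
\nu^F(\pi_{\Delta_k})\le2\alpha_k+2^{1-k}\to0 .
\]

It remains to remove $F$. There is a function $\varphi:\Z^d\to\Z$ with
\begin{equation}\label{eq:poisson}
\sum_{y\sim x}(\varphi_y-\varphi_x)=\sum_{y\sim x}F_{(x,y)}\qquad\text{for all }x\in\Z^d .
\end{equation}
Indeed, put $\varphi=0$ on the two layers $x_d\in\{0,1\}$. The equations at the points with $x_d\ge1$ then determine $\varphi$ on the layers above, one after the other. Those with $x_d\le0$ determine it on the layers below. The unknown always has coefficient one, so all values are integers.

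Substitute $\sigma=\sigma'+\varphi$, which is a bijection of $\Omega$. Then
\[
(\eta_e-F_e)^2=(\eta'_e)^2+2\eta'_e(\nabla_e\varphi-F_e)+(\nabla_e\varphi-F_e)^2 .
\]
By \eqref{eq:poisson}, the sum of the middle terms over the edges meeting a finite set $\L$ does not depend on the heights in $\L$. So the substitution turns the specification with all shells into that of $Q(j)=e^{-\beta j^2}$. It shifts the height at the origin by a constant, so it does not change $\pi_\L$.

The image $\nu$ of $\nu^F$ is therefore a GGM of the discrete Gaussian model with $\nu(\pi_{\Delta_k})\to0$. Proposition \ref{pro:criteria} a) and c), together with Chebyshev's inequality, give the remaining claims of a).

\textbf{Step 3: Homomorphisms.} Apply Step 1 to the restricted model with $\beta=N\log2\geq\beta_0(d)$. Let $G$ be obtained from $\Z^d$ by keeping the shell edges and replacing every other edge by $N$ parallel paths of length two.

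For $x\in\Z^d$ let $n(x)$ be the number of shells which separate $x$ from the origin. The graph $G$ is bipartite: give $x$ the parity of $n(x)$, and give each midpoint the parity opposite to that of its two neighbors.

Let $\L_k$ consist of $\Delta_k$ and the adjacent midpoints. Its boundary in $G$ is the lattice boundary $\partial\Delta_k$, on which $n=k$. Write
\[
h_k(x)=2\sigma_x+k-n(x)
\]
at the lattice vertices. Then $\sigma$ is integer-valued and vanishes on $\partial\Delta_k$.

A shell edge imposes $\eta_e\in\{0,1\}$. For any other edge, the midpoints can be filled in $2^N$ ways if $\eta_e=0$, in one way if $|\eta_e|=1$, and in no way otherwise. So $\sigma$ has the law of the restricted model with shells and zero boundary values. Now b) follows from \eqref{eq:boxes} and \eqref{eq:alpha}.
\end{proof}

\section{Applications}\label{sec:appl}
\subsection{SOS model}
Let $Q(j)=e^{-\beta|j|^p}$ with $1\le p<2$ and $\beta>0$. The second differences of $|j|^p$ tend to zero, so $Q$ is not stiff. On a regular tree of degree at least three, all height-periodic GGMs have an HOV by Theorem \ref{thm:periodic}. By Theorem \ref{thm:tree} they coexist with GGMs which have no lift.

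For the SOS model, $p=1$, the example is explicit. The laws $Q^t$, $|t|<\beta$, are two-sided geometric with $\max Q^t\le\beta-|t|$. One may take $\tau_k=\beta(1-2^{-k})$ in Subsection \ref{sub:forces}.

\subsection{Discrete Gaussian model}
For $p\ge2$ the second differences of $|j|^p$ are at least $2$, so $Q$ is $K$-stiff with $K=\lceil1/(2\beta)\rceil$. On a transient tree, every GGM of these models can be pinned at infinity by $H_*$, at every temperature. For $p=2$ and large $\beta$, Theorem \ref{thm:lattice} shows that the same statement is false on $\Z^d$.

\subsection{Hard constraints}
Every log-concave $Q$ supported on $\{-m,\dots,m\}$ is $2m$-stiff, so Theorem \ref{thm:tree} covers weighted Lipschitz functions. Homomorphisms are covered by Remark \ref{rk:inhom}, through $h(x)=2\sigma_x-\operatorname{dist}(\rho,x)$ and $Q=\one_{\{0,1\}}$. For the uniform weights we recover the upper variance bounds of \cite{LT24,HS26}, up to constants.

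\section{Appendix}
\subsection{Proof of Proposition \ref{pro:criteria}}
Consider the $\sigma$-finite measure $m=\sum_{s\in\Z}P_s$. For $f\ge0$ we have $m(f)=\nu(\bar f)$, where $\bar f=\sum_sf(\cdot+s)$. The kernels $\gamma_\L$ commute with shifts, so $m\gamma_\L=m$.

a) The restriction of $m$ to the tail event $\{0\le H<1\}$ is again invariant under all $\gamma_\L$. If $H(\omega)$ is finite, exactly one shift of $\omega$ lies in this event. So the restriction is a probability measure which lifts $\nu$.

b) The gradient observable $Z_n=H_n-\sigma_\rho$ satisfies
\[
\nu(Z_n\mid\mathcal T^\nabla_{B_n})=0,\qquad\nu(Z_n^2)=\nu(v_{B_n}).
\]
For $l>n$, the difference $Z_l-Z_n=H_l-H_n$ is $\mathcal T^\nabla_{B_n}$-measurable. Hence $\nu(Z_l^2)=\nu(Z_n^2)+\nu((Z_l-Z_n)^2)$, and $Z_n$ converges in $L^2$ to some $Z$.

Moreover $Z_n=Z-\nu(Z\mid\mathcal T^\nabla_{B_n})$, so the convergence is almost sure by the backward martingale theorem. The function $H_*$ is tail-measurable and commutes with shifts by its definition \eqref{eq:Hstar}.

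c) If $\mu$ lifts $\nu$, then $\nu(\pi_\L)=\mu(\pi_\L)\ge\max_j\mu(\sigma_\rho=j)>0$ for all $\L$.

d) Let $\mu$ lift $\nu$. For $f\ge0$ we have $\mu(f)\le\mu(\bar f)=m(f)$, so $\mu=\psi m$ with $0\le\psi\le1$. Since $m\gamma_\L=m$,
\[
m(f\,\gamma_\L\psi)=m(\gamma_\L f\,\gamma_\L\psi)=m(\psi\,\gamma_\L f)=\mu(f)=m(f\psi).
\]
So $\psi=\gamma_{B_n}\psi$ holds $m$-almost everywhere, and the right-hand side depends only on the heights outside $B_n$. Therefore
\[
|P_s(\psi)-P_{s+q}(\psi)|\le\|P_0-P_q\|_n\to0\qquad\text{for every }s .
\]
Thus $s\mapsto P_s(\psi)$ is periodic. This contradicts $\sum_sP_s(\psi)=1$. \qed

\subsection{Standard facts on contours}
Call two edges of $\Z^d$ \emph{$*$-adjacent} if they lie on a common plaquette. If $A\subset\Z^d$ and its complement are both connected, then $\Gamma(A)$ is $*$-connected, see \cite{Ti13}.

\begin{lemma}\label{lem:geometry}
There are $C<\infty$ and $\eps_0>0$, depending only on $d\geq2$, with the following properties.
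\begin{itemize}
\item[a)] At most $C^l$ cells $A$ with $|\Gamma(A)|=l$ contain a given vertex. For a finite edge set $E_0$, there are at most $C^{l+|E_0|}$ finitely supported $w:\Z^d\to\Z$ with $\|\nabla w\|_1\le l$ such that every $*$-component of the support of $\nabla w$ meets $E_0$.
\item[b)] Let $\mathcal E$ be a random edge set with $\P(E_0\subset\mathcal E)\le c\,(2\eps_0)^{|E_0|}$ for all finite $E_0$. Almost surely, deleting $\mathcal E$ leaves exactly one infinite component $\mathcal C$, and all components of $\Z^d\setminus\mathcal C$ are finite. For finite $\Delta$, the probability that one of these components meets both $\Delta$ and $\Z^d\setminus C_n$ tends to zero as $n\to\infty$, at a rate depending only on $c$, $d$ and $\Delta$.
\end{itemize}
\end{lemma}
\begin{proof}
a) Each edge has boundedly many $*$-neighbors. So at most $C^l$ $*$-connected sets of $l$ edges contain a given edge. If a cell $A$ contains $x$ and $|\Gamma(A)|=l$, then $\Gamma(A)$ contains one of the first $l$ edges of a fixed half-line from $x$. This gives the first bound.

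For the second, assign each $*$-component of the support to one of its edges in $E_0$. There are at most $2^{l+|E_0|}$ choices for the sizes of the components. Given these, there are at most $C^l$ choices for their shapes and for the values of $\nabla w$. The gradient determines $w$.

b) Let $\eps_0$ be small. By a) and the Borel--Cantelli lemma, almost surely $\mathcal E$ has no infinite $*$-connected subset, and every vertex lies in only finitely many cells $A$ with $\Gamma(A)\subset\mathcal E$.

Suppose that all components left by deleting $\mathcal E$ were finite. Then the union of those meeting $C_n$, with its holes filled, would be such a cell for every $n$. So there is an infinite component $\mathcal C$.

A component $A$ of $\Z^d\setminus\mathcal C$ has connected complement, and $\Gamma(A)\subset\mathcal E$. Hence $\Gamma(A)$ is finite, and $A$ is a cell. In particular $\mathcal C$ is unique. If $A$ meets $\Delta$ and $\Z^d\setminus C_n$, then $|\Gamma(A)|\ge n-n_0(\Delta)$. A union bound based on a) completes the proof.
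\end{proof}

\end{document}
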